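\documentclass[aps,prc,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{The Diquark Gap in High Density Matter and the Running of the Coupling below the Debye Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chromomagnetic coupling of cold quark matter does not freeze at the Debye scale. At one loop it keeps running, at $0.945\%$ of the vacuum gluonic rate. In the standard resummed loop counting, this multiplies the accepted weak-coupling diquark gap by $1.029$. We also obtain the complete next term in $\ln\Delta$, of order $g\ln g$, and remove the leading renormalization scale ambiguity. The order-$g$ term is reduced to two constants, which we do not evaluate and which enter with coefficients below $0.03$. The results extend to two-color and isospin matter.
\end{abstract}
\maketitle

The pairing gap $\Delta$ governs the low energy properties of cold quark matter. Early perturbative estimates put it near 1~MeV~\cite{BL}. Rapp, Sch\"afer, Shuryak and Velkovsky~\cite{RSSV}, and independently Alford, Rajagopal and Wilczek~\cite{ARW}, found that instantons can raise it to 100~MeV, in models with a fitted coupling and a cutoff. At high density instantons are screened, and the gap can be calculated without such parameters.

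Son showed that long range magnetic gluons dominate in this limit~\cite{Son}. The prefactor was worked out in~\cite{pre,BLR,WR}, with the result
\begin{equation}
\Delta_0=\frac{512\,\mu^6}{\pi m_D^5}\exp\left[-\frac{\pi^2}{g}\sqrt{\frac3C}-a\,\frac{\pi^2+4}{16}\right],
\qquad m_D^2=\frac{N_fg^2\mu^2}{2\pi^2}.
\label{old}
\end{equation}
Here there are $N$ colors and $N_f$ massless flavors, $C_F=(N^2-1)/2N$, and $a=C_F/C$. The color factor is $C=(N+1)/2N$ for scalar $ud$ diquarks, and $C=C_F$ for the $\bar qq$ pairs of isospin matter~\cite{iso}. Eq.~(\ref{old}) is meant to give $\ln\Delta$ through order $g^0$, and it remains the state of the art~\cite{Fujimoto}. Ren pointed out that the next term is of order $g\ln g$ and found part of it~\cite{Ren}.

The gluons that bind the pair have momenta $q\ll m_D$, so one has to know how the coupling runs there. Beane, Bedaque and Savage~\cite{BBS} noted that this beta function had not been computed. Using the vacuum gluonic value, they found that (\ref{old}) is multiplied by about 20. Later work concluded that the coupling stops running at $m_D$, because loops of Landau damped gluons are power suppressed~\cite{Schafer,SS}.

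Here we compute this beta function and find that it has neither value. For $q\ll m_D$ the static magnetic propagator is $g_M^2(q)/q^2$, where at one loop
\begin{equation}
\frac1{g_M^2(q)}=\frac1{g^2}-\frac{11N}{24\pi^2}\left[\ln\frac{2\mu}{\kappa m_D}+\eta\ln\frac{m_D}{cq}\right],
\qquad \eta=0.00945,\quad \kappa=0.336 .
\label{gM}
\end{equation}
From now on $g$ is the $\overline{\rm MS}$ coupling at the scale $2\mu$. The pure number $c$ is defined in sect.~3. The earlier treatments correspond to $\eta=1$ and $\eta=0$. For the gap we obtain
\begin{gather}
\ln\frac{\Delta}{\Delta_0}=\sigma\,\frac{\pi^2-4}{16}+g\left[A\ln\frac{2\mu}{m_D}+A'\right]+{\cal O}(g^2),
\label{main}\\
\sigma=\frac{11N\eta}{6C},\qquad
A=\frac{\sqrt C}{8\sqrt3}\left[\frac{11N}{2C}+6(a-\sigma)\right],
\label{A}
\end{gather}
with $A'$ given in sect.~4. Error estimates are understood up to powers of $\ln g$.

We use hard dense loop (HDL) resummed perturbation theory and count $\ln(m_D/\Delta)$ as $1/g$. As in the derivation of (\ref{old}), we assume that each further loop in the pairing kernel costs $g^2$ and gains at most one such logarithm. In this counting the terms of order $g^0$ and $g\ln g$ in (\ref{main}) are complete. We return to the assumption in sect.~5.

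\bigskip
2. We first determine which corrections are needed. Let $x=\ln(4m_D/\pi|\omega|)$, where $\omega$ is a Euclidean frequency. The leading pairing kernel is $U\sim g^2x$, and a change $\delta U$ shifts $\ln\Delta$ by about $\delta U/g^2$. Terms $g^4x^2$, $g^4x$ and $g^4$ in $U$ thus contribute at orders $1$, $g$ and $g^2$. Only corrections that grow with $x$ matter. At one loop there are three regions of loop frequency and momentum $(\omega,p)$.

(i) Loops at or above the scale $m_D$ are of relative order $g^2$, since there is no Bose enhancement at zero temperature. For $q\ll m_D$ they renormalize low energy parameters. The corrections to the contact interaction and to the Landau damping coefficient change $U$ by $x$-independent terms of order $g^4$, which we drop. There remain $g_M$, the quark dispersion relation and the magnetic vertex. In the background field method~\cite{Abbott} the static vertex is the momentum derivative of the inverse quark propagator. It therefore enters only through the on-shell velocity.

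(ii) In the Landau damped region, $\omega\sim p^3/m_D^2$, only the quark self energy and the Cooper ladder are logarithmic. Vertex corrections, crossed boxes and gluon loops vanish as powers of the external frequency~\cite{BLR,SS}.

(iii) In the collisionless region, $\omega\sim p\ll m_D$, both electric and magnetic propagators are of order $1/m_D^2$. Quark propagators are of order $1/p$. The three- and four-gluon HDL vertices are of order $gm_D^2/p$ and $g^2m_D^2/p^2$. Corrections to the quark line and its vertex are then of relative order $g^2p^2/m_D^2$, and boxes are smaller still. In the gluon self energy, however, $m_D$ cancels:
\begin{equation}
\delta\Pi\sim\int d^4p\,\frac{1}{m_D^4}\left(\frac{gm_D^2}{p}\right)^2=g^2\int\frac{d^4p}{p^2}.
\end{equation}
Gauge invariance removes the static mass term. The next term in the expansion in $q$ is $g^2q^2\int d^4p/p^4$, a logarithm that is missing from (\ref{old}).

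The gap equation, in Coulomb gauge, therefore keeps its familiar form:
\begin{gather}
Z(\omega)\Delta(\omega)=\frac12\int_{-\infty}^\infty d\omega'\,U(\omega-\omega')\frac{\Delta(\omega')}{\sqrt{\omega'^2+\Delta(\omega')^2}},
\label{gap}\\
U(\omega)=\frac{C}{4\pi^2}\int_0^{2\mu}q\,dq\left[\left(\frac{q^2}{g_M^2(q)}+\frac{\pi m_D^2|\omega|}{4g^2q}\right)^{-1}+\frac{g^2}{q^2+m_D^2}\right].
\label{U}
\end{gather}
The one-loop on-shell self energy of Gerhold and Rebhan, Eq.~(37) of~\cite{GR}, gives
\begin{equation}
Z=1+\frac{g^2C_F}{12\pi^2}\left(x+\frac52\right).
\label{Z1}
\end{equation}
Soft gluons supply $x+1$, and the asymptotic quark mass supplies $3/2$.

We extract $g_M$ from the energy density $B^2/2g_M^2$ of a weak uniform field along one Cartan generator, as in the magnetic derivation of asymptotic freedom~\cite{Nielsen}. The quark loop is the simple, Abelian part of this problem. A Dirac fermion of unit charge has
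\[
\Omega=-\frac{B}{2\pi}\sum_{n\geq0}(2-\delta_{n0})\int\frac{dp_z}{2\pi}\max\left(\mu,\sqrt{p_z^2+2nB}\right).
\]
By the Euler-Maclaurin formula its $B^2$ term is $(B^2/12\pi^2)\int_\mu^\infty dp_z/p_z$. With $\overline{\rm MS}$ scale $\Lambda$ the integral equals $\ln(\Lambda/2\mu)$. The squared quark charges add up to $N_f/2$, so
\begin{equation}
\delta_q(1/g_M^2)=\frac{N_f}{12\pi^2}\ln\frac{\Lambda}{2\mu}.
\label{quark}
\end{equation}

\bigskip
3. Next we calculate the gluon loop. A static magnetic field induces no HDL current. The uniform background thus solves the field equations, and its fluctuation determinant is gauge independent. We use temporal gauge, in which the ghosts do not couple to $B$.

For a fluctuation of unit charge, let ${\bf P}$ be the covariant momentum, with $[P_i,P_j]=iF_{ij}$. Linearizing the Yang-Mills and HDL kinetic equations~\cite{kinetic} gives the operator
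\begin{equation}
{\cal K}_{ij}=(\omega^2+P^2)\delta_{ij}-P_jP_i+iF_{ij}+\Pi_{ij}({\bf P}),\qquad
\Pi_{ij}({\bf P})=m_D^2\left\langle\frac{v_iv_j\,\omega^2}{\omega^2+({\bf v\cdot P})^2}\right\rangle,
\end{equation}
where the average is over unit vectors ${\bf v}$. All HDL vertices are contained in the dependence on ${\bf P}$.

For each ${\bf v}$, only the single operator ${\bf v\cdot P}$ appears in $\Pi$. Hence $\Pi$ is already Weyl ordered, and its symbol is the zero-field self energy. The symbol of ${\cal K}$ is then exactly $K+S$, with $S_{ij}=\frac32iF_{ij}$ and
\begin{equation}
K_{ij}=T(\delta_{ij}-\hat p_i\hat p_j)+L\hat p_i\hat p_j,\qquad
T=\omega^2+p^2+\Pi_T,\qquad L=\omega^2+\Pi_L .
\end{equation}
In units $m_D=1$, and with $\tan\theta=p/\omega$ and $s=\sin\theta$,
\begin{equation}
\Pi_T=\tfrac12(1-\Pi_E),\qquad \Pi_L=\Pi_E\cos^2\theta,\qquad \Pi_E=(1-\theta\cot\theta)/s^2 .
\end{equation}
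Let a dot denote $p\,\partial/\partial p$ at fixed $\omega$. Direct differentiation gives
\begin{equation}
\dot\Pi_T=\Pi_L-\Pi_T,\qquad \dot\Pi_L=\cos^2\theta-3\Pi_L .
\label{ident}
\end{equation}

For $F_{12}=B$, the $B^2$ term of ${\rm Tr}\ln{\cal K}$ per unit volume is
\begin{equation}
W=\int\!\frac{d^3p}{(2\pi)^3}\,{\rm tr}\left\{\frac{B^2}{24}\left(GK_{,11}GK_{,22}-GK_{,12}GK_{,12}+2M^2\right)+\frac{iB}2SMG-\frac12(GS)^2\right\}.
\label{W}
\end{equation}
Here $G=K^{-1}$, $M=[GK_{,1},GK_{,2}]$, and commas denote momentum derivatives. The first term is the orbital susceptibility formula for a Weyl ordered matrix operator, Eq.~(23) of Raoux {\it et al.}~\cite{Raoux}. The other two come from expanding in $S$, using the symbol $G+\frac{iB}2MG+\dots$ of the inverse operator.

Take the $z$ axis along ${\bf p}$. Let $E_{ij}$ be the matrix units and $D=(L-T)/p$. Then
\begin{gather*}
K_{,x}=D(E_{xz}+E_{zx}),\qquad K_{,xy}=\frac Dp(E_{xy}+E_{yx}),\qquad
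K_{,xx}=\frac{K_{,z}}p+\frac{2D}p(E_{xx}-E_{zz}),
\end{gather*}
and $z$ derivatives act only on $T$, $L$ and $D$. Averaging over the direction of the field gives weight $1/3$ to the $xy$ plane and $2/3$ to the $zx$ plane. We define
\[
\tau=\dot T/T,\qquad \lambda=\dot L/L,\qquad \delta=\tau-\lambda,\qquad r=L/T,\qquad u=p^2/T,\qquad w=(r-1)^2/r .
\]
Taking the traces, $W=(B^2/144\pi^2)\int_0^\infty f\,dp/p^2$ with
\begin{align}
f={}&2\tau^2+4\tau(r-1)+(\lambda-2+2/r)^2-2(r-1)^2-4w^2\nonumber\\
&+4(\dot\tau-\tau+\tau^2)(\tau+r-1)+2(\dot\lambda-\lambda+\lambda^2)(\lambda-2+2/r)\nonumber\\
&-4[(\lambda-1)r-\tau+1]^2/r-8w\delta^2+f_S,\\
f_S={}&36u\,[w-2\delta(1-1/r)]-54u^2(1+2/r).\nonumber
\end{align}
The first line comes from the $xy$ plane, and $f_S$ collects the terms containing $S$.

Since $(\dot h-h)/p^2=\partial_p(h/p)$, we may replace $\dot h$ by $h$ whenever $h={\cal O}(p^2)$ at small $p$. For the functions $h$ used below, the surface term at infinity is either zero or a pure linear divergence, which vanishes in dimensional regularization. Taking $h=\tau,\ \tau^2,\ \lambda,\ \lambda^2,\ r\tau,\ \lambda/r$ and $r^{\pm1}-1$, and using $\dot r=-r\delta$, we get
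\begin{equation}
f\to4\tau^3+2\lambda^3-6(r-1)^2+12\lambda(1+\delta)(r-1)+12\tau(1-\delta)(1/r-1)+f_S .
\label{fgen}
\end{equation}
So far $T$ and $L$ were arbitrary. Now (\ref{ident}) implies $3u=\tau+1-r$, and by definition $\dot u=(2-\tau)u$. The terms of (\ref{fgen}) with an explicit $1/r$ become
\[
12\,[(2\tau-\lambda\tau-2\lambda)/r+1+2\lambda-r].
\]
The choice $h=(\tau+2)/r-2$ replaces the fraction by $-\lambda$. This leaves
\begin{equation}
f\to4\tau^3+6\tau^2-24\tau-216u^2+2[(\lambda+2)^3-8]-12r\lambda(1+\lambda-\tau).
\label{f}
\end{equation}
The squared gluon charges add up to $N$, so that
\begin{equation}
\delta_g(1/g_M^2)=-\frac{11N}{24\pi^2}\int\frac{d\omega}{\omega}R(\omega),\qquad
R(\omega)=-\frac{\omega}{66\pi}\int_0^\infty\frac{dp}{p^2}\,f ,
\label{R}
\end{equation}
where the frequency integral runs over $\omega>0$.

We check (\ref{f}) in two limits. Without the medium, $\lambda=0$ and $\tau=2u$. Then $f=32u^3-192u^2-48u$ and $R=1$, which is the Yang-Mills beta function. To first order in $m_D^2$, Eq.~(\ref{f}) gives $R=1-5m_D^2/44\omega^2$. The same coefficient follows independently in Feynman gauge, from the trace of $\Pi_{\mu\nu}$ with the bare propagator in the field:
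\[
\delta W=B^2m_D^2\int\frac{d^3p}{(2\pi)^3}\,\frac{8\theta\cot\theta-1}{3(\omega^2+p^2)^3}=\frac{5B^2m_D^2}{96\pi\omega^3}.
\]

For $\omega,p\ll m_D$ at fixed $\theta$, we have $u\to0$, and $r$, $\tau$, $\lambda$ tend to
\[
r_0=\Pi_L/\Pi_T,\qquad \tau_0=r_0-1,\qquad \lambda_0=1/\Pi_E-3 .
\]
Let $f_0(\theta)$ be the corresponding value of (\ref{f}). The Landau damped region adds only ${\cal O}(\omega^{2/3})$ to $R$, in agreement with~\cite{SS}. Thus $R$ tends to a constant,
\begin{equation}
\eta=R(0)=-\frac1{66\pi}\int_0^{\pi/2}\frac{d\theta}{s^2}f_0(\theta)=\frac{1.959}{66\pi}=0.00945 .
\label{eta}
\end{equation}
The integrand is smooth, and the number can be checked by hand~\cite{note}. A nonzero $\eta$ makes (\ref{R}) logarithmic in the infrared.

At large $\omega$ we need the vacuum result in $3-2\epsilon$ space dimensions. There are $2-2\epsilon$ polarizations, so
\[
W=B^2\left[\frac{2-2\epsilon}{6}-4\right]\int_p\frac{1}{(\omega^2+p^2)^2},\qquad
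R=\left(1+\frac{\epsilon}{11}\right)\left(\frac{\Lambda}{2\omega}\right)^{2\epsilon}.
\]
After subtracting the pole, and with a lower limit $\omega_0\ll m_D$, the frequency integral in (\ref{R}) equals $\ln(\Lambda/\kappa m_D)+\eta\ln(m_D/\omega_0)$, where
\begin{equation}
\ln\kappa=\ln2-\frac1{22}-\int_0^{m_D}\frac{d\omega}\omega(R-\eta)-\int_{m_D}^\infty\frac{d\omega}\omega(R-1).
\end{equation}

The integration over $Q^2=\omega^2+p^2$ at fixed $\theta$ is elementary. With $y_{T,E}=\Pi_{T,E}/(Q^2+\Pi_{T,E})$ and $d=2s^2-\tau_0$, one has
\[
\tau=2s^2-d\,y_T,\qquad u=s^2(1-y_T),\qquad \lambda=\lambda_0y_E,\qquad r\lambda=r_0\lambda_0y_T .
\]
Hence $f$ is rational in $Q^2$ and tends to $f_\infty=32s^6-192s^4-48s^2$. We find~\cite{note}
\begin{align}
\ln\kappa={}&\ln2-\frac1{22}+\frac1{132\pi}\int_0^{\pi/2}\frac{d\theta}{s^2}\,j(\theta)=-1.089,
\label{kappa}\\
j={}&(f_0-f_\infty)\ln(\Pi_T\cos^2\theta)+2[(\lambda_0+2)^3-8]\ln\frac{\Pi_E}{\Pi_T}+216s^4-6d^2(r_0+2s^2)\nonumber\\
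&-3\lambda_0^2(4+\lambda_0)+12r_0\lambda_0\left[d+\frac{\lambda_0\Pi_T}{\Pi_E-\Pi_T}\ln\frac{\Pi_E}{\Pi_T}\right].\nonumber
\end{align}

For a background of wave vector ${\bf q}$ and polarization ${\bf e}\perp{\bf q}$, the uniform field result applies when $\omega\gg q$. When $\omega\ll q$ the loop is dominated by $p\sim q$. There the factors of $\omega$ in the HDL vertices cancel those in the propagators, so $R$ falls like $\omega/q$, up to logarithms. The logarithm is therefore cut off at $\omega_0=cq$.

The constant $c$ is fixed by expanding ${\rm Tr}\ln\Pi$ to second order in this background. For $\omega_1\gg q$,
\begin{equation}
\eta\ln\frac{\omega_1}{cq}=-\frac{12\pi}{11q^2}\int_0^{\omega_1}\!d\omega\int_p{\rm tr}\left[2\Pi_{\bf p}^{-1}\Gamma_2-\Pi_{\bf p}^{-1}\Gamma_1\Pi_{\bf p+q}^{-1}\Gamma_1\right],
\label{c}
\end{equation}
where $\Gamma_n=\int_0^1dt\,(1-t)^{n-1}({\bf e}\cdot\partial_{\bf p})^n\Pi_{{\bf p}+t{\bf q}}$ and $\int_p$ is dimensionally regularized. This number does not depend on $g$, $N$ or $N_f$. We have not evaluated it.

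Adding (\ref{quark}) and (\ref{R}) to $1/g^2(\Lambda)$, the scale $\Lambda$ cancels and we arrive at (\ref{gM}).

\bigskip
4. We can now solve the gap equation. In the magnetic term of (\ref{U}) we change variable to $q^3/g_M^2(q)$. Its differential is $q^2(3/g_M^2+11N\eta/24\pi^2)\,dq$, and Landau damping cuts the integral off at $q=m_De^{-x/3}$. Keeping relative order $g^2$ for $x\sim1/g$,
\begin{gather}
\frac{dU}{dx}=\bar g^2\left[1+\sigma\bar g^2x+(\sigma^2+\sigma')\bar g^4x^2\right],
\label{dU}\\
\frac{C}{12\pi^2\bar g^2}=\frac1{g^2}-\frac{11N}{24\pi^2}\left[\ln\frac{2\mu}{\kappa m_D}-\eta\left(\ln c+\frac13\right)\right].
\label{gbar}
\end{gather}
We have added a constant $\sigma'$ to allow for a two-loop double logarithm in $1/g_M^2$. Such a term is expected, because the logarithm in (\ref{Z1}) also modifies the color response $\Pi_{ij}$. We have not calculated it. The quark self energy contains the same magnetic integral as $U$, with $C_F$ in place of $C$. Eq.~(\ref{Z1}) thus becomes $Z=1+a\bar g^2(x+\frac52+\frac12\sigma\bar g^2x^2)$.

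Since $\Delta(\omega)$ is even, the kernel of (\ref{gap}) on positive frequencies is
\[
U\big(\min(x,x')\big)-\tfrac12\bar g^2\ln\big(1-e^{-2|x-x'|}\big).
\]
The second term has range of order one in $x-x'$, and its integral is $\pi^2\bar g^2/12$. As $\Delta(x)$ varies on the scale $1/g$, this term simply replaces $Z$ by $\tilde Z=Z-\pi^2\bar g^2/12$.

The square root in (\ref{gap}) acts as a sharp cutoff at $\omega'=\Delta/2$, that is, at $X=\ln(8m_D/\pi\Delta)$. Near this point the condensate also modifies $Z$ and the gluon propagator~\cite{Rischke}. These changes of $Z$ and $U$ are of order $g^2$ and decay as a power of $\Delta/\omega$. They act on an interval of order one out of a total range $1/g$, and shift $X$ only by ${\cal O}(g^2)$. The running (\ref{gM}) is unaffected, since it comes from frequencies above $(m_D^2\Delta)^{1/3}\gg\Delta$.

Let $J(x)=\int_x^X\Delta(x')\,dx'$. Differentiating the gap equation gives $(\tilde Z\Delta)'=U'J$, so $V=\tilde Z\Delta/J$ obeys
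\begin{equation}
\frac{dV}{dx}=\frac{dU}{dx}+\frac{V^2}{\tilde Z},\qquad
V(0)=\bar g^2\ell+{\cal O}(g^4),\qquad V(X)=\infty,
\label{ric}
\end{equation}
with $\ell=6\ln(2\mu/m_D)$ from (\ref{U}). This is the flow equation of~\cite{Son,Fujimoto}, carried one order further. To our accuracy the initial condition is equivalent to $V(-\ell)=0$.

Set $V=\bar g\tan\phi$ and $t=\bar g(x+\ell)$. Then $d\phi/dt=1-\bar g\,t\,k_1+\bar g^2k_2$, where
\begin{align*}
k_1&=a\sin^2\phi-\sigma\cos^2\phi,\\
k_2&=\left[(\sigma^2+\sigma')t^2-\sigma\ell\right]\cos^2\phi+\left[\left(a^2-\frac{a\sigma}2\right)t^2+a\ell-\frac{5a}2+\frac{\pi^2}{12}\right]\sin^2\phi .
\end{align*}
Inverting this relation gives $t=\phi+\bar gt_1+\bar g^2t_2$, with
\[
t_1=\int_0^\phi\phi\,k_1\,d\phi,\qquad t_2=\int_0^\phi\left(t_1k_1+\phi^2k_1^2-k_2|_{t=\phi}\right)d\phi .
\]
The pole is at $\phi=\pi/2$. The integrals are elementary and yield
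\begin{gather}
\ln\frac{\pi\Delta}{8m_D}=\ell-\frac{\pi}{2\bar g}-a\frac{\pi^2+4}{16}+\sigma\frac{\pi^2-4}{16}+\frac{\pi\bar g}4\left[(a-\sigma)\ell-E+\frac{\pi^2-6}{12}\sigma'\right]+{\cal O}(g^2),
\label{sol}\\
E=\frac{5a}2-\frac{\pi^2}{12}+\frac{3a^2-\sigma^2}{16}-\frac{\pi^2-9}{24}a\sigma .\nonumber
\end{gather}
Inserting (\ref{gbar}) and expanding in $g$ gives (\ref{main}) and (\ref{A}), together with
\begin{equation}
A'=\frac{\sqrt C}{8\sqrt3}\left[-\frac{11N}{2C}\ln\kappa-E-\sigma(1+3\ln c)+\frac{\pi^2-6}{12}\sigma'\right].
\label{Ap}
\end{equation}

At order $g^0$, setting $\eta=0$ returns (\ref{old}). Setting $\eta=1$ for three-color diquarks returns the factor $\exp[\frac{33}{16}(\frac{\pi^2}4-1)]$ of~\cite{BBS}. The calculated values (\ref{eta}) and (\ref{kappa}) give
\[
\begin{array}{l|c|c|c|l}
 & C & e^{\sigma(\pi^2-4)/16} & A & \qquad\qquad A'\\ \hline
ud\ \text{diquarks},\ N=3 & 2/3 & 1.029 & 2.138 & 1.29-0.014\ln c+0.019\,\sigma'\\
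ud\ \text{diquarks},\ N=2 & 3/4 & 1.017 & 1.274 & 0.88-0.009\ln c+0.020\,\sigma'\\
\text{isospin matter},\ N=3 & 4/3 & 1.014 & 1.512 & 0.96-0.010\ln c+0.027\,\sigma'
\end{array}
\]
The last two cases have no sign problem and can be studied on the lattice.

Instantons enter as a contact term $V_I$ in $U$~\cite{Schafer}. In the notation of~\cite{RSSV}, $V_I=4g_{eff}\mu^2/\pi^2$. This changes only the initial condition in (\ref{ric}). For $V_I\lesssim g^2$, Eq.~(\ref{sol}) therefore holds with $\ell\to\ell+V_I/\bar g^2$. In the opposite limit $V_I\gg\bar g$, Eq.~(\ref{ric}) gives $X\simeq1/V_I$, the BCS exponent of~\cite{RSSV}.

\bigskip
5. In conclusion, we have calculated the one-loop beta function of the chromomagnetic coupling below the Debye scale. It is small but not zero, so the accepted prefactor of the gap is incomplete. We have corrected it and obtained the full $g\ln g$ term. The result is independent of the renormalization scale through order $g$.

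Three limitations remain. First, the order-$g$ term is not complete, since it requires the integral (\ref{c}) and the two-loop number $\sigma'$. Neither affects the prefactor or $A$.

Second, the expansion converges slowly. At $g=1$ and $N_f=2$ the product $\bar g\ell$ is already near one, and omitted terms like $g^2\ln^3g$ rival those we keep. For numerical work one should integrate (\ref{ric}) without expanding. Neither (\ref{old}) nor (\ref{main}) is controlled at neutron star densities.

Third, the counting of higher loops is an assumption, and it may not hold uniformly as $g\to0$. A virtual Cooper pair that scatters three times encloses flux and contributes to the magnetic response~\cite{OUB}. For scattering angles $\alpha$, the amplitudes give $(\bar g^2/\alpha^2)^3$, while phase space and squared area give $\alpha^4$. With $\alpha\sim(m_D^2q)^{1/3}/\mu$ this suggests a relative correction to $g_M^2$ of up to $\bar g^6(m_D/\Delta)^{2/9}$. This is only a rough estimate. Such a term is small compared with those kept for $g\gtrsim0.3$, but if present it would limit both (\ref{old}) and (\ref{main}) at still weaker coupling.

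The residual running has a simple picture. Far below $m_D$ a gluon is a colored particle-hole pair that moves in a straight line between scatterings, and ${\rm Tr}\ln\Pi$ is a sum over closed polygons that enclose color flux. Screening makes the scattering strength independent of $g$, and no length scale remains. Polygons of all sizes then add up to a logarithm, reminiscent of the $q^2\ln q$ term in the spin susceptibility of a Fermi liquid~\cite{BKV}. The gluon magnetic moment, which dominates the vacuum beta function, appears only in $f_S$ and drops out as $u\to0$. This is why $\eta$ is so small.

\begin{thebibliography}{99}
\bibitem{note} At $\theta=n\pi/16$, $n=0,\dots,8$, the function $f_0/s^2$ takes the values $-4.800$, $-4.729$, $-4.488$, $-3.991$, $-3.079$, $-1.521$, $0.982$, $4.749$ and $10$. Simpson's rule gives $-1.9613$ with five points and $-1.9595$ with nine, which extrapolates to $-1.959$. In (\ref{kappa}) we split off the part $\{3(f_0-f_\infty)-2[(\lambda_0+2)^3-8]\}\ln\cos\theta$ of $j$ and integrate its endpoint singularity analytically. On the same grid this part contributes $-646.8$ to the integral, and the remainder contributes $-73.4$.
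\end{thebibliography}

\end{document}
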